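# A direct proof of Lupini's theorem on functorial complexity and treeability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupini proved that functorial and ordinary Borel reducibility agree for Polish groupoids with essentially treeable orbit relation, and that they differ over every non-treeable countable Borel equivalence relation. We prove both statements in full from textbook descriptive set theory. The main step is a back-and-forth construction that chooses, in a Borel way, an arrow between any two equivalent objects. It replaces the topological realization theorem, Effros's theorem and the Borel stabilizer theorem.

## 1. Introduction

### Definitions

We identify the objects $G^0$ of a groupoid $G$ with its identity arrows, and write $s,r$ for source and range. The orbit relation is $E_G=\{(r(g),s(g)):g\in G\}$. An equivalence relation is a groupoid in which $(y,x)$ is the arrow $x\to y$. An action of $G$ on $X$ gives the groupoid $G\ltimes X$ of arrows $(g,x):x\to gx$.

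As in [L], a *Polish groupoid* has a topology, not necessarily Hausdorff, such that:

- there is a countable basis of Polish open sets;
- composition and inversion are continuous and open;
- $G^0$ and the fibres of $s$ and $r$ are Polish.

Such a $G$ is a standard Borel space. The maps $s,r$ are continuous, and $s$ is open because $s(U)=U^{-1}U\cap G^0$.

A *homomorphism* of equivalence relations is a map preserving equivalence. A *reduction* also preserves inequivalence. We write $G\le_B H$ if there is a Borel functor $G\to H$ whose object map reduces $E_G$ to $E_H$.

A *treeing* of a Borel equivalence relation is an acyclic Borel graph whose components are its classes. A relation is *treeable* if it has a treeing, and *essentially treeable* if it is Borel reducible to a treeable countable Borel equivalence relation. A relation $E$ has the *lifting property* if, for every Polish groupoid $H$ with $E_H$ Borel, every Borel homomorphism from $E$ to $E_H$ is the object map of a Borel functor $E\to H$.

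Let $\mathbb F$ be the free group of countably infinite rank.

### The theorem

The main result of [L] consists of the following two statements (8.1.5, 8.1.6 and 8.4.2 in the arXiv version).

**Theorem A.** *Let $G$ be a Polish groupoid with $E_G$ essentially treeable. Then $E_G$ has the lifting property. Consequently, for every Polish groupoid $H$ with $E_H$ Borel,*
$$G\le_B H\iff E_G\le_B E_H .$$

**Theorem B.** *Let $E$ be a non-treeable countable Borel equivalence relation on $X$. Take any Borel action of $\mathbb F$ on $X$ with orbit relation $E$. Then $E$ and $\mathbb F\ltimes X$ are Polish groupoids for suitable compatible topologies, both have orbit relation $E$, and $E\not\le_B\mathbb F\ltimes X$.*

Section 6 also recovers Lupini's full list of characterizations of treeability.

### Previous proofs

The hard part of Theorem A is the following selection statement.

> **(S)** If $H$ is a Polish groupoid and $E_H$ is Borel, there is a Borel map $\sigma:E_H\to H$ with $\sigma(y,x):x\to y$.

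For Polish group actions, (S) follows from the Borel stabilizer theorem of Becker and Kechris [BK, 7.1.2]. Lupini extends that theorem to groupoids. His proof uses:

- topological realization of Borel actions, proved with the strong Choquet game;
- a Borel family of changes of topology, one for each point;
- Ramsay's groupoid version [R] of Effros's theorem [E];
- Tserunyan's theorem that the Effros Borel space of a locally Polish space is standard;
- Borel selectors for cosets, and analytic and coanalytic complexity computations.

To deduce Theorem A he also uses Kechris's countable section theorem [K1]. For Theorem B he follows Jackson, Kechris and Louveau [JKL, 3.7], constructing an auxiliary free action and invoking closure properties of treeability.

The closest later work I know is Chen's. In [C2] he proves topological realization without the Choquet game, using quasi-Polish spaces and category quantifiers. In [C3] he extends the stabilizer theorem through generalizations of Effros's theorem and the open mapping theorem. His representation of Polish groupoids by group actions [C1] offers a further route, by reduction to [BK].

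### What is new

The theorems are Lupini's. The contribution here is a proof that uses none of the results just listed.

We topologize the Borel relation itself, once, and make no attempt to keep the action continuous. We then pass to a $G_\delta$ set, not necessarily invariant, on which Vaught transforms are ordinary translates. There, the condition that two pieces of an orbit are dense in a common nonempty open set is Borel and survives subdivision. Repeatedly taking the first subdivision that satisfies it converges to the required arrow. The same $G_\delta$ set makes countable sections unnecessary. For Theorem B we build a treeing directly from the functor.

Several ingredients are borrowed.

- Closing a topology under Vaught transforms [V] is the opening move of [BK].
- Turning a category quantifier into an ordinary image is akin to Chen's method in [C2].
- Steps 3 and 4 below follow the classical pattern of open mapping proofs, as in Ancel's proof of Effros's theorem [A].
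- Proposition 2(a) is a form of large-section uniformization; compare [KM, 3.7–3.8].
- Lemma 3 and the quotient in Section 6 come from [JKL] and [L].
- Contracting Voronoi cells is a standard device for treeings; see for example [CTT].

## 2. Background

Besides elementary facts about Polish spaces and Baire category, we use the following.

1. A Borel map between Polish spaces has a continuous restriction to some comeager set [K2, 8.38].
2. *Lusin–Souslin* [K2, 15.2]. An injective Borel map between standard Borel spaces has Borel image and Borel inverse.
3. *Lusin–Novikov* [K2, 18.10]. The domain of a countable-to-one Borel map between standard Borel spaces splits into countably many Borel sets on which the map is injective. Hence the map sends Borel sets to Borel sets and has a Borel right inverse on its image.
4. *Kuratowski–Ryll-Nardzewski* [K2, 12.13]. Let $w\mapsto Y_w$ assign nonempty closed subsets of a Polish space to the points of a standard Borel space. Suppose $\{w:Y_w\cap B\ne\emptyset\}$ is Borel for every open $B$. Then there is a Borel choice $t(w)\in Y_w$ depending only on the set $Y_w$.
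5. *Change of topology* [K2, 13.1–13.3]. Countably many Borel sets can be made open in a finer Polish topology. An increasing sequence of Polish topologies generates a Polish topology. Neither operation changes the Borel sets.
6. *Feldman–Moore* [FM]. Every countable Borel equivalence relation is the orbit relation of a Borel action of $\mathbb F$.

**Lemma 1.** *Suppose we are given countably many Borel subsets of a standard Borel space, and countably many operations on its Borel sets that preserve countable unions. Then there is a compatible Polish topology in which the given sets are open and the operations send open sets to open sets.*

*Proof.* Start with a compatible Polish topology $\tau_0$ containing the given sets. Let $\tau_{n+1}\supseteq\tau_n$ be a Polish topology containing the images of a countable basis of $\tau_n$ under all the operations. The topology generated by $\bigcup_n\tau_n$ works, since each of its open sets is a countable union of members of these bases. ∎

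## 3. Choosing points and arrows

**Proposition 2.** *Let $G$ be a Polish groupoid and $Z$ a standard Borel space. Let $P\subseteq Z\times G^0$ be a Borel set each of whose nonempty sections $P_z$ is a single orbit.*

*(a) The set $D=\{z:P_z\neq\emptyset\}$ is Borel, and there is a Borel map $b:D\to G^0$ with $b(z)\in P_z$.*

*(b) There is a Borel map assigning an arrow $x\to y$ to each triple $(z,y,x)$ with $x,y\in P_z$.*

Statement (S) is part (b) for the groupoid $H$, with $P=E_H$ and $z=x$.

*Proof.* Assume $P\ne\emptyset$. For $w=(z,x)\in P$ put
$$p(w)=x,\qquad G_w=s^{-1}(x),\qquad gw=(z,r(g))\quad(g\in G_w).$$
This is an action of $G$ on $P$, and the orbit of $w$ is $O_w=\{z\}\times P_z$. For $g\in G_w$, the map $h\mapsto hg$ is a homeomorphism $G_{gw}\to G_w$.

The letters $U,V,W$ denote open subsets of $G$. For $A\subseteq P$ we write $UA=\{gw:w\in A,\ g\in U\cap G_w\}$. The word "basic" refers to a fixed countable basis of the space in question.

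**Step 1: a topology on $P$.** For Borel $B\subseteq P$, the Vaught transform is
$$B^U=\bigl\{w\in P:\ \{g\in U\cap G_w: gw\in B\}\text{ is nonmeager in }G_w\bigr\}.$$

This set is Borel, by the usual Montgomery–Novikov induction. For Borel $R\subseteq P\times G$, let $R(U)$ be the set of $w$ such that $R_w\cap U\cap G_w$ is nonmeager in $G_w$. Then
$$(B\times V)(U)=B\cap p^{-1}s(U\cap V),\qquad \Bigl(\bigcup_nR_n\Bigr)(U)=\bigcup_nR_n(U),$$
and, by the Baire property,
$$(R^c)(U)=\bigcup_{V\subseteq U\text{ basic}}\bigl(p^{-1}s(V)\setminus R(V)\bigr).$$
Hence every $R(U)$ is Borel. Now take $R=\{(w,g):g\in G_w,\ gw\in B\}$.

The transform $B^U$ preserves countable unions in each variable. Fix a compatible Polish topology on $Z$. By Lemma 1, we can give $P$ a compatible Polish topology such that both coordinate projections are continuous and
$$B^U\text{ is open whenever }B\text{ is open.}$$
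In particular, each orbit $O_w$ is closed.

**Step 2: a $G_\delta$ set meeting every orbit.** Let $Y$ be the set of $w\in P$ such that, for all open $B\subseteq P$ and all $U$,
$$w\in B\ \text{ and }\ p(w)\in U\quad\Longrightarrow\quad w\in B^U .$$
It suffices to test basic $B$ and $U$. Each test defines the union of a closed set and an open set. So $Y$ is $G_\delta$, and hence Polish.

*For every $w\in P$, we have $gw\in Y$ for comeager many $g\in G_w$.* Indeed, $g\mapsto gw$ is continuous on some comeager $C\subseteq G_w$. Let $g\in C$, and suppose $gw\in B$ with $B$ open, and $r(g)\in U$. The map $h\mapsto hgw$ is continuous on the comeager set $Cg^{-1}\subseteq G_{gw}$, which contains the identity arrow $r(g)$. Thus all $h\in Cg^{-1}$ near $r(g)$ satisfy $h\in U$ and $hgw\in B$. This gives $gw\in B^U$, as required.

It follows that, for all $w\in P$ and all open $B\subseteq P$,
$$w\in B^U\iff Uw\text{ meets }B\cap Y. \tag{1}$$
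The forward implication is immediate from the preceding paragraph. Conversely, suppose $g\in U$ and $gw\in B\cap Y$. Choose $V\ni r(g)$ with $Vg\subseteq U$. Then $gw\in B^V$ by the definition of $Y$, and right translation by $g$ gives $w\in B^U$.

We can now prove (a). The set $Y_w=Y\cap O_w$ is nonempty and closed in $Y$. By (1), it meets an open set $B$ exactly when $w\in B^G$. So Kuratowski–Ryll-Nardzewski gives a Borel choice $t(w)\in Y_w$ that is constant on orbits. The Borel set $\{w:t(w)=w\}$ projects bijectively onto $D$, and Lusin–Souslin gives (a).

**Step 3: a category argument in one orbit.** Fix $w\in P$. In this step, interiors and closures are taken in the nonempty Polish space $Y_w$. For $A\subseteq O_w$ write $U[A]=UA\cap Y$, and abbreviate $U[\{w\}]$ to $U[w]$.

Equation (1) says that $W(B\cap Y)=B^{W^{-1}}$ for open $B$. Therefore $W[A]$ is open in $Y_w$ whenever $A$ is. Consequently
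$$W[\,\overline A\,]\subseteq\overline{W[A]}\qquad\text{for all }A\subseteq Y_w. \tag{2}$$
Indeed, if an open set $C\subseteq Y_w$ meets $W[\overline A]$, then the open set $W^{-1}[C]$ meets $\overline A$. It therefore meets $A$, so $C$ meets $W[A]$.

Put $N(U,w)=\operatorname{int}\overline{U[w]}$. We claim that
$$U[w]\subseteq N(U,w). \tag{3}$$

Let $g\in U\cap G_w$ with $gw\in Y$. For each $h\in G_w$ we have $(gh^{-1})h\in U$. By continuity, there are $W\ni gh^{-1}$ and $V\ni h$ with $WV\subseteq U$. Shrinking $V$, we may also assume that $gk^{-1}\in W$ for all $k\in V\cap G_w$.

Countably many of these sets $V$ cover $G_w$, so the corresponding sets $V[w]$ cover $Y_w$. By the Baire category theorem, $A=N(V,w)$ is nonempty for one such pair $(W,V)$. Pick $k\in V\cap G_w$ with $kw\in A$. Then, by (2),
$$gw=(gk^{-1})kw\ \in\ W[A]\ \subseteq\ W\bigl[\,\overline{V[w]}\,\bigr]\ \subseteq\ \overline{W[V[w]]}\ \subseteq\ \overline{U[w]}.$$
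Since $W[A]$ is open, this proves (3).

**Step 4: back and forth.** Let $w,w'$ lie in the same orbit. Call $(U,V)$ *good* for $(w,w')$ if
$$N(U,w)\cap N(V,w')\neq\emptyset .$$
Equivalently, $U[w]$ and $V[w']$ are both dense in some nonempty open subset of $Y_w$. Goodness has three properties.

*(i) The pair $(G,G)$ is good.* Indeed, $G[w]=G[w']=Y_w$.

*(ii) If $(U,V)$ is good, $U=\bigcup_iU_i$ and $V=\bigcup_jV_j$, with all $U_i,V_j$ open, then some $(U_i,V_j)$ is good.* The nonempty open set $N(U,w)\cap N(V,w')$ meets $U[w]$. So it meets some $U_i[w]$, and hence $N(U_i,w)$ by (3). Thus $(U_i,V)$ is good. Now repeat the argument on the other side.

*(iii) For fixed $U,V$, goodness is a Borel condition on $(w,w')$.* By (1), it says that there is a basic $B\subseteq P$ with $w\in B^G$ such that, for all basic $C\subseteq B$,
$$w\in C^G\ \Longrightarrow\ w\in C^U\text{ and }w'\in C^V .$$

Independently of $w$ and $w'$, fix nonempty open sets $U_a\subseteq G$, for $a\in\mathbb N^{<\mathbb N}$, such that:

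- $U_\emptyset=G$ and $U_a=\bigcup_iU_{ai}$;
- for each $\xi\in\mathbb N^{\mathbb N}$, the sets $U_{\xi|n}$ form a neighbourhood basis at a point $\varphi(\xi)$.

To obtain them, cover $G$ by nonempty Polish open sets $U_i$ and fix a complete metric on each. Inside $U_i$, repeatedly write each set as a union of open sets whose closures in $U_i$ it contains, with diameter at most $2^{-n}$ at level $n\ge2$. The resulting map $\varphi:\mathbb N^{\mathbb N}\to G$ is continuous.

Given $(w,w')$, start from $(U_\emptyset,U_\emptyset)$. Pass from a good pair $(U_a,U_{a'})$ to the first good pair $(U_{ai},U_{a'j})$, in a fixed enumeration of $\mathbb N^2$. By (i) and (ii), this defines $\xi,\eta\in\mathbb N^{\mathbb N}$. By (iii), the arrows $g=\varphi(\xi)$ and $h=\varphi(\eta)$ are Borel functions of $(w,w')$.

Every $U_{\xi|n}$ meets the closed set $G_w$, so $s(g)=p(w)$. Likewise $s(h)=p(w')$.

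Suppose $r(g)\ne r(h)$, and separate these points by disjoint open sets $Q,Q'\subseteq G^0$. For large $n$,
$$U_{\xi|n}[w]\subseteq p^{-1}(Q),\qquad U_{\eta|n}[w']\subseteq p^{-1}(Q').$$
This contradicts goodness, since two disjoint open sets cannot both be dense in the same nonempty open set.

Hence $r(g)=r(h)$, and $h^{-1}g$ is an arrow $p(w)\to p(w')$. Taking $w=(z,x)$ and $w'=(z,y)$ proves (b). ∎

## 4. Proof of Theorem A

**Lemma 3.** *Let $T$ be a treeable Borel equivalence relation on $Z$, and let $H$ be a standard Borel groupoid. Let $f:Z\to H^0$ and $\rho:T\to H$ be Borel maps with $\rho(z',z):f(z)\to f(z')$. Then $f$ is the object map of a Borel functor $T\to H$.*

*Proof.* Fix a treeing of $T$ and a Borel linear order on $Z$. For adjacent $z<z'$, label the step from $z$ to $z'$ by $\rho(z',z)$, and the reverse step by its inverse. Send each pair in $T$ to the product of the labels along the unique simple path joining its points, and send $(z,z)$ to $f(z)$. This is a functor because backtracking cancels. The path depends on its endpoints in a Borel way, by Lusin–Souslin. ∎

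*Proof of Theorem A.* Let $\pi:G^0\to Z$ be a Borel reduction of $E_G$ to a treeable Borel equivalence relation $T$. Let $H$ be a Polish groupoid with $E_H$ Borel, and let $f$ be a Borel homomorphism from $E_G$ to $E_H$. Fix $\sigma:E_H\to H$ as in (S).

Since $\pi$ is a reduction, Proposition 2(a) applies to
$$P=\{(z,x):z\mathrel T\pi(x)\}.$$
So the $T$-saturation $D$ of $\pi(G^0)$ is Borel, and there is a Borel map $b:D\to G^0$ with $\pi b(z)\mathrel Tz$. It follows that $b$ is a homomorphism from $T|D$ to $E_G$, and that $b\pi(x)\mathrel{E_G}x$ for all $x$.

As $D$ is $T$-invariant, a treeing of $T$ restricts to a treeing of $T|D$. Apply Lemma 3 with $\rho(z',z)=\sigma(fb(z'),fb(z))$. This gives a Borel functor $\Psi:T|D\to H$ with object map $fb$. Define
$$c(x)=\sigma\bigl(fb\pi(x),f(x)\bigr),\qquad \Phi(y,x)=c(y)^{-1}\,\Psi\bigl(\pi(y),\pi(x)\bigr)\,c(x).$$
Then $\Phi:E_G\to H$ is a Borel functor with object map $f$. This proves the lifting property.

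Composing $\Phi$ with $(r,s):G\to E_G$ gives a Borel functor $G\to H$ with object map $f$. Taking $f$ to be a reduction shows that $E_G\le_BE_H$ implies $G\le_BH$. The converse holds by definition. ∎

## 5. Proof of Theorem B

We use one consequence of Lusin–Novikov.

> **(∗)** If a countable-to-one Borel map is constant on the classes of a Borel equivalence relation $K$, then $K$ has a Borel selector.

To see this, split the domain into Borel sets $X_n$ on which the map is injective. From each class, select its unique point in the first $X_n$ that it meets. This selection is Borel by Lusin–Novikov, since the classes are countable.

**Lemma 4.** *Let $E$ be a countable Borel equivalence relation on $X$, and let $\mathbb F$ act in a Borel way on a standard Borel space $Z$. If some Borel functor $E\to\mathbb F\ltimes Z$ has a countable-to-one object map $f$, then $E$ is treeable.*

*Proof.* The first coordinate of the functor is a Borel map $\alpha:E\to\mathbb F$ with
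$$\alpha(x,y)\alpha(y,z)=\alpha(x,z),\qquad \alpha(x,y)f(y)=f(x).$$
By (∗), the equivalence relation $\{(x,y)\in E:\alpha(x,y)=1\}$ has a Borel selector $t$. A treeing of $E|t(X)$ extends to one of $E$ by joining each $x\notin t(X)$ to $t(x)$. So we may assume that $\alpha(x,y)=1$ only when $x=y$. Then, for each $x$, the map $y\mapsto\alpha(x,y)$ is a bijection from $[x]_E$ onto a set $S_x\subseteq\mathbb F$.

Call the free generators and their inverses *letters*. The Cayley tree of $\mathbb F$ has edges $\{g,ga\}$, where $a$ is a letter. Enumerate the letters, and well-order the reduced words first by length and then lexicographically. For $g\in\mathbb F$, let $u$ be the least word with $gu\in S_x$. Define $q_x(g)\in[x]_E$ by
$$gu=\alpha(x,q_x(g)).$$

Suppose $u=au'$, where $a$ is the first letter of $u$. Then $u'$ is the least word for $ga$. Indeed, if $v<u'$ and $gav\in S_x$, then the reduced form of $av$ would precede $u$. Thus $q_x(ga)=q_x(g)$, and by induction $q_x$ is constant along the path from $g$ to $gu$.

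So each fibre $q_x^{-1}(y)$ is a subtree containing $\alpha(x,y)$, and these fibres partition the Cayley tree. Contracting them gives a tree on $[x]_E$. In it, distinct points $y,y'$ are adjacent exactly when
$$q_x(g)=y\ \text{ and }\ q_x(ga)=y'\qquad\text{for some }g\in\mathbb F\text{ and some letter }a. \tag{4}$$
This tree does not depend on the choice of $x$ in its class, since $q_{x'}(\alpha(x',x)g)=q_x(g)$.

Finally, for each $k\in\mathbb F$, the set $\{(x,y)\in E:\alpha(x,y)=k\}$ is the graph of a partial function. By Lusin–Souslin, this function is Borel and has Borel domain. Hence $x\mapsto q_x(g)$ is Borel for each $g$. Taking $x=y$ in (4) shows that adjacency is Borel. ∎

*Proof of Theorem B.* A reduction defined on a countable equivalence relation is countable-to-one. So $E\le_B\mathbb F\ltimes X$ would make $E$ treeable, by Lemma 4.

It remains to supply the topologies. This part works for any Borel action of $\mathbb F$. By Lemma 1, choose a compatible Polish topology on $X$ in which $\mathbb F$ acts by homeomorphisms and all the sets $\{x:gx=hx\}$ are clopen.

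Give $\mathbb F\ltimes X=\mathbb F\times X$ the product topology. In $E$, declare each set $\{(gx,x):x\in X\}$ to be open and homeomorphic to $X$ via $s$. These copies of $X$ overlap in clopen sets. So $E$ is a countable disjoint sum of clopen subsets of $X$, and is Polish.

In both groupoids the object space is $X$, and the fibres of $s$ and $r$ are countable and discrete. Composition and inversion are given locally by homeomorphisms of $X$, so they are continuous and open. ∎

## 6. The remaining characterizations

The same lemmas give [L, Theorem 8.4.1]. A *countable Borel groupoid* is a standard Borel groupoid with countable source fibres. A Borel action of it on $X$ has a Borel anchor map $p:X\to G^0$, and $gx$ is defined when $s(g)=p(x)$. We write $E_G^X$ for the orbit relation. The action is *free* if $gx=hx$ implies $g=h$.

**Theorem C.** *Let $E$ be a countable Borel equivalence relation on $X$. The following are equivalent, where $G$ ranges over countable Borel groupoids and all actions are Borel.*

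1. *$E$ is treeable.*
2. *$E$ has the lifting property.*
3. *Whenever $E=E_G^X$, the identity of $X$ is the object map of a Borel functor $E\to G\ltimes X$.*
4. *Whenever $E=E_{\mathbb F}^X$, we have $E\le_B\mathbb F\ltimes X$.*
5. *Whenever $E=E_G^X$, the relation $E$ is Borel bireducible with the orbit relation of a free action of $G$.*
6. *Whenever $E\subseteq E_G^X$, the relation $E$ has an injective Borel reduction to the orbit relation of a free action of $G$.*

*Proof.* Statement (S) and Lemma 3 give 1⇒2. Since $\mathbb F\ltimes X$ is a Polish groupoid, 2⇒4. The implication 3⇒4 is immediate. Feldman–Moore and Lemma 4 give 4⇒1.

Given 5 or 6, take $G=\mathbb F$. We obtain a Borel reduction $f$ of $E$ to the orbit relation of a free action of $\mathbb F$. Sending $(y,x)$ to the unique arrow $f(x)\to f(y)$ defines a Borel functor, so Lemma 4 gives 1.

Now assume 1, and let $E\subseteq E_G^X$. The map $(g,x)\mapsto(gx,x)$ is countable-to-one, so it has a Borel right inverse. Lemma 3 then gives a Borel functor $E\to G\ltimes X$ of the form $(y,x)\mapsto(\alpha(y,x),x)$. This proves 3.

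Define a Borel equivalence relation on $G\ltimes X$ by
$$(g,x)\sim(h,y)\iff x\mathrel Ey\ \text{ and }\ h=g\,\alpha(x,y).$$
The countable-to-one map $(g,x)\mapsto gx$ is constant on its classes. By (∗), the quotient $Z$ is a standard Borel space, which we identify with a Borel transversal.

Let $G$ act on $Z$ by $k[g,x]=[kg,x]$, with anchor $[g,x]\mapsto r(g)$. This action is free because $\alpha(x,x)$ is an identity arrow. The points $[g,x]$ and $[h,y]$ lie in the same orbit exactly when $x\mathrel Ey$. Hence $x\mapsto[p(x),x]$ is a Borel reduction of $E$ to $E_G^Z$. It is injective, since $[g,x]\mapsto gx$ is a left inverse. The second coordinate map on the transversal is a Borel reduction in the other direction. This proves 5 and 6. ∎

**Corollary.** *Let $G$ be a Polish groupoid such that $E_G$ is Borel reducible to a countable Borel equivalence relation. Then $E_G$ has the lifting property if and only if it is essentially treeable.*

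*Proof.* One direction is Theorem A. For the other, let $\pi$ be a Borel reduction of $E_G$ to $T=E_{\mathbb F}^Z$. Obtain $D$ and $b$ from Proposition 2(a), as in Section 4. Lift $\pi$ to a Borel functor $\Phi:E_G\to\mathbb F\ltimes Z$. Then $(z',z)\mapsto\Phi(b(z'),b(z))$ is a Borel functor on $T|D$. Its object map $\pi b$ is countable-to-one, since $\pi b(z)\mathrel Tz$. By Lemma 4, $T|D$ is treeable, and $\pi$ reduces $E_G$ to it. ∎
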